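# A short proof of the consistency of the hybrid bootstrap for Whittle estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreiss and Paparoditis showed that a hybrid frequency domain bootstrap consistently estimates the law of the Whittle estimator, even for nonlinear processes and misspecified models. We give a short, self-contained proof. The data are controlled through a single error term. When that term tends to zero, the theorem follows from Riemann sums and the limit theorems for independent variables. The error term is handled by one variance bound for a real moving sum.

## 1. Introduction

### Known results

The multiplicative periodogram bootstrap [4, 5] generates independent periodogram ordinates. Under linearity assumptions, Dahlhaus and Janas [4] and Kim and Nordman [7] applied it to Whittle estimators. In general it misses the fourth-order cumulant part of the limiting variance. Meyer, Paparoditis and Kreiss [10] corrected this for spectral means, using periodograms of subsamples. Kreiss and Paparoditis [8, Theorem 4.1] obtained the corresponding result for Whittle estimators, which is the theorem proved here.

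There are multivariate [9] and functional [11] versions of the method. Subsampling variance estimators for spectral means have also been justified under different hypotheses, of central limit type [2, 13]. Those results concern other statistics, and the only proof of the present theorem that I know is the original one. Numbering and comparisons refer to the arXiv versions of [8] and [10]; I have not compared the journal versions.

### What is new

The contribution is the proof. It differs from the original in three ways.

1. **One Riemann-sum limit handles the minimizers and the Hessians.** In [8], the bootstrap centring is treated by a four-term decomposition. The bootstrap minimizer is treated by a matrix perturbation lemma, a $\log n/\sqrt n$ localization and Brouwer's fixed point theorem. That argument also invokes uniqueness of the root of the score and Lipschitz second derivatives. We need none of this.

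2. **The diagonal is cancelled before taking limits.** The variance correction is a difference of two matrices, whose limits are found separately in [8]. By design, the second is the diagonal part of the first [10, Remark 3.2]. We subtract first, so only distinct frequencies remain.

3. **One scalar bound replaces the imported subsampling theory.** The original proof relies on [10, Lemma 4.1] for averages of products of periodograms. We prove what is needed in Lemma 3. It uses summability of cumulants only at the assumed orders 2, 4 and 8. The usual expansion over partitions would also involve orders 3, 5 and 6.

The outside tools are the moment–cumulant relations, the strong law of large numbers, Lyapunov's theorem, Slutsky's lemma and Pólya's theorem. The treatment of minimizers is the textbook one [12, Chapter 5], and the periodogram moment calculation is classical [3]. The use of Appell polynomials to organize cumulants comes from [1, 6].

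## 2. The theorem

For a real stationary process $(X_t)$, put
$$c_r(h_1,\dots,h_{r-1})=\operatorname{cum}(X_0,X_{h_1},\dots,X_{h_{r-1}}),\qquad S_r=\sum_{h\in\mathbb Z^{r-1}}|c_r(h)|,$$
$$f(\lambda)=\frac1{2\pi}\sum_{h\in\mathbb Z} c_2(h)e^{-ih\lambda},\qquad 
F(\lambda,\omega)=\frac1{(2\pi)^2}\sum_{h\in\mathbb Z^3}c_4(h)e^{-i(h_1\lambda+(h_2-h_3)\omega)}.$$
In the notation of [8], $F(\lambda,\omega)=2\pi f_4(\lambda,\omega,-\omega)$. When $S_4<\infty$, the function $F$ is continuous. It is even in each variable, as one sees by swapping the first two or the last two arguments of the cumulant.

Let $\{f_\theta:\theta\in\Theta\subset\mathbb R^m\}$ be the model and $\hat f$ an estimator of $f$ based on $X_1,\dots,X_n$. As usual for real series, $f_\theta$ and $\hat f$ are even. Let $G(n)=\{j:1\le|j|\le\lfloor n/2\rfloor\}$ and $\lambda_j=2\pi j/n$. Unmarked integrals are over $[-\pi,\pi]$, and $\nabla$ acts on $\theta$. Define
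$$D_n(\theta,J)=\frac1n\sum_{j\in G(n)}\Big\{\log f_\theta(\lambda_j)+\frac{J(\lambda_j)}{f_\theta(\lambda_j)}\Big\},\qquad 
D(\theta)=\frac1{2\pi}\int\Big\{\log f_\theta+\frac f{f_\theta}\Big\}.$$
The Whittle estimator $\hat\theta_n$ minimizes $D_n(\cdot,I_n)$, where $I_n$ is the periodogram, and $\theta_0$ minimizes $D$. Put
$$L_n=\sqrt n(\hat\theta_n-\theta_0),\qquad g_\theta=-\frac1{2\pi}\nabla\frac1{f_\theta},\qquad g=g_{\theta_0},\qquad W=\nabla^2D(\theta_0),$$
$$V_1=4\pi\int gg^\top f^2,\qquad V_2=\iint g(\lambda)g(\omega)^\top F(\lambda,\omega)\,d\lambda\,d\omega,\qquad \Gamma=W^{-1}(V_1+V_2)W^{-1}.$$

### The bootstrap

The symbols $P^*$ and $\operatorname{Var}^*$ refer to the conditional law given the data.

*Multiplicative part.* Let $U_1,U_2,\dots$ be i.i.d. standard exponential, independent of the data, and put $I^*(\lambda_j)=\hat f(\lambda_j)U_{|j|}$. Using one sequence for all $n$ does not change any bootstrap law. Let $\hat\theta_0$ and $\theta^*$ be any measurable minimizers of $D_n(\cdot,\hat f)$ and $D_n(\cdot,I^*)$. Put $\hat g=g_{\hat\theta_0}$ and
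$$M_n^*=\frac{2\pi}{\sqrt n}\sum_{j\in G(n)}\hat g(\lambda_j)\hat f(\lambda_j)(U_{|j|}-1),\qquad V_{1,n}^*=\operatorname{Var}^*M_n^*,\qquad W_n^*=\nabla^2D_n(\hat\theta_0,I^*).$$

*Subsampling part.* For a block length $b$, put $B=\lfloor b/2\rfloor$, $\omega_j=2\pi j/b$ and $T=n-b+1$. Write $\langle Y\rangle=T^{-1}\sum_{t=1}^TY(t)$ for a time average. Let
$$d_j(t)=\frac1{\sqrt{2\pi b}}\sum_{s=1}^bX_{t+s-1}e^{-is\omega_j},\qquad Y_j(t)=|d_j(t)|^2,\qquad \tilde f_j=\langle Y_j\rangle .$$
Draw $K=\lfloor n/b\rfloor$ indices $t_\ell$ independently and uniformly from $\{1,\dots,T\}$, and put
$$M_n^+=\frac{2\pi}{\sqrt{Kb}}\sum_{\ell=1}^K\sum_{j\in G(b)}\hat g(\omega_j)\hat f(\omega_j)\Big(\frac{Y_j(t_\ell)}{\tilde f_j}-1\Big),$$
$$C_n^+=\frac{8\pi^2}b\sum_{j\in G(b)}\hat g(\omega_j)\hat g(\omega_j)^\top\hat f(\omega_j)^2\Big(\frac{\langle Y_j^2\rangle}{\tilde f_j^2}-1\Big),\qquad V_{2,n}^+=\operatorname{Var}^*M_n^+-C_n^+ .$$

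The bootstrap version of $L_n$ is
$$L_n^*=(W_n^*)^{-1}(V_{1,n}^*+V_{2,n}^+)^{1/2}(V_{1,n}^*)^{-1/2}\,W_n^*\sqrt n(\theta^*-\hat\theta_0).$$
In the square root, any negative eigenvalues are replaced by zero. Where an inverse does not exist, $L_n^*$ may be defined arbitrarily.

### Assumptions

**(A1)** The process is centred, has finite eighth moments, and its cumulants up to order eight are shift invariant. Moreover,
$$\sum_h|h||c_2(h)|<\infty,\qquad S_4<\infty,\qquad S_8<\infty,\qquad \inf f>0,\qquad L_n\Rightarrow\mathcal N(0,\Gamma).$$

**(A2)** The set $\Theta$ is compact. The function $f_\theta(\lambda)$ is positive and continuous on $\Theta\times[-\pi,\pi]$, and the first and second $\theta$-derivatives of $1/f_\theta$ are continuous there. The minimizer $\theta_0$ is unique and interior, and $W$ is invertible.

**(A3)** $\|\hat f-f\|_\infty\to0$ in probability.

**(A4)** $b\to\infty$ and $b^3/n\to0$.

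These are Assumptions 1–4 of [8], except that we have dropped the weight $|h_1|+|h_2|+|h_3|$ from the condition on $c_4$. In particular, the convergence of $L_n$ is a hypothesis there too.

The proof in [8] also tacitly uses nondegeneracy, when it standardizes by $V_{1,n}^*$ and when it passes from weak to uniform convergence. We make this explicit:

**(N)** $V_1$ is invertible, and $\Gamma_{ii}>0$ for every $i$.

Condition (N) holds whenever the limit law is nonsingular, because $V_1v=0$ forces $v^\top g\equiv0$ and hence $(V_1+V_2)v=0$. Section 6 shows that without (N) the statement can be false or undefined.

**Theorem** (Kreiss and Paparoditis). *Under (A1)–(A4) and (N),*
$$\sup_{x\in\mathbb R^m}\big|P^*(L_n^*\le x)-P(L_n\le x)\big|\to0\quad\text{in probability.}$$

Let $\hat c_{jk}=\langle Y_jY_k\rangle-\tilde f_j\tilde f_k$. From now on, $\sum_{j\ne k}$ runs over distinct $j,k\in\{1,\dots,B\}$. Our error term is
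$$\Delta_n=\|\hat f-f\|_\infty+\max_{1\le j\le B}|\tilde f_j-f(\omega_j)|+\frac1{b^2}\sum_{j\ne k}\big|b\,\hat c_{jk}-F(\omega_j,\omega_k)\big| .$$

**Proposition 1.** *Fix a realization of the data and a subsequence along which $\Delta_n\to0$. Along this subsequence, $L_n^*\Rightarrow\mathcal N(0,\Gamma)$ under $P^*$.*

**Proposition 2.** *$\Delta_n\to0$ in probability.*

*Proof of the theorem.* By Proposition 2, every subsequence has a further subsequence along which $\Delta_n\to0$ almost surely. Along it, the bootstrap law converges weakly to $\mathcal N(0,\Gamma)$ almost surely, by Proposition 1. The law of $L_n$ has the same limit by (A1).

The limiting distribution function is continuous because all $\Gamma_{ii}>0$. By Pólya's theorem [12, Lemma 2.11], weak convergence to a continuous distribution function on $\mathbb R^m$ is uniform. So the supremum tends to zero almost surely along the further subsequence. This proves convergence in probability. ∎

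## 3. Proof of Proposition 1

The data are fixed, so only the $U_j$ are random. All limits are taken along the given subsequence.

**Step 1: Riemann sums.** Suppose that $u_j\ge0$ and $N^{-1}\sum_{j\le N}u_j\to1$. Let $\phi$ be continuous on $\Theta\times[-\pi,\pi]$, and let $\phi_n\to\phi$ uniformly. Then
$$\frac1n\sum_{j\in G(n)}\phi_n(\theta,\lambda_j)\,u_{|j|}\to\frac1{2\pi}\int\phi(\theta,\lambda)\,d\lambda\qquad\text{uniformly in }\theta.\tag{1}$$

Indeed, taking differences of partial sums shows that the measure $n^{-1}\sum_{j\in G(n)} u_{|j|}\delta_{\lambda_j}$ gives each interval $J\subset[-\pi,\pi]$ a mass tending to $|J|/2\pi$. Now approximate $\phi$ uniformly by finite sums $\sum_l\phi(\theta,x_l)1_{J_l}(\lambda)$, where the intervals $J_l\ni x_l$ partition $[-\pi,\pi]$. Since the total masses are bounded, (1) follows.

We may take $u_j=1$. By the strong law, we may also take $u_j=U_j$, almost surely.

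**Step 2: the minimizers.** By (1), almost surely both $D_n(\cdot,\hat f)$ and $D_n(\cdot,I^*)$ converge uniformly to $D$. Every limit point of their minimizers therefore minimizes $D$. Hence $\hat\theta_0\to\theta_0$ and $\theta^*\to\theta_0$. In particular, $\hat g\to g$ uniformly.

Again by (1), $\nabla^2D_n(\cdot,I^*)\to\nabla^2D$ uniformly on a ball in $\Theta$ centred at $\theta_0$. So, almost surely,
$$W_n^*\to W,\qquad H_n:=\int_0^1\nabla^2D_n\big(\hat\theta_0+s(\theta^*-\hat\theta_0),I^*\big)\,ds\to W.$$
For large $n$ both minimizers are interior, so $\nabla D_n(\hat\theta_0,\hat f)=0=\nabla D_n(\theta^*,I^*)$. The fundamental theorem of calculus then gives the exact identity
$$H_n\sqrt n(\theta^*-\hat\theta_0)=\sqrt n\big\{\nabla D_n(\hat\theta_0,\hat f)-\nabla D_n(\hat\theta_0,I^*)\big\}=M_n^*.\tag{2}$$

**Step 3: the score.** By evenness,
$$M_n^*=\sum_{1\le j\le n/2}v_j(U_j-1),\qquad v_j=\frac{4\pi}{\sqrt n}\hat g(\lambda_j)\hat f(\lambda_j).$$
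By (1), $V_{1,n}^*=\sum_j v_jv_j^\top\to V_1$. Since $\sum_j|v_j|^3=O(n^{-1/2})$, Lyapunov's theorem gives $M_n^*\Rightarrow\mathcal N(0,V_1)$.

**Step 4: the correction.** Put $a_j=\hat g(\omega_j)\hat f(\omega_j)/\tilde f_j$. The $t_\ell$ are independent, and $Y_j(t_1)$ and $Y_k(t_1)$ have conditional covariance $\hat c_{jk}$. Combining the frequencies $\pm\omega_j$ gives
$$\operatorname{Var}^*M_n^+=\frac{16\pi^2}b\sum_{j,k=1}^Ba_ja_k^\top\hat c_{jk},\qquad C_n^+=\frac{16\pi^2}b\sum_{j=1}^Ba_ja_j^\top\hat c_{jj}.$$
The diagonal cancels exactly:
$$V_{2,n}^+=4\Big(\frac{2\pi}b\Big)^2\sum_{j\ne k}a_ja_k^\top\,b\,\hat c_{jk}.$$
Since $\Delta_n\to0$ and $\inf f>0$, we have $\max_j|a_j-g(\omega_j)|\to0$. With error $o(1)$, we may thus replace first $b\,\hat c_{jk}$ by $F(\omega_j,\omega_k)$ and then $a_j$ by $g(\omega_j)$. Adding the diagonal terms of this new sum costs $O(1/b)$ and produces a Riemann sum. Therefore
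$$V_{2,n}^+\to4\int_0^\pi\!\!\int_0^\pi g(\lambda)g(\omega)^\top F(\lambda,\omega)\,d\lambda\,d\omega=V_2 .$$

**Conclusion.** By (2), almost surely $L_n^*=Q_nM_n^*$ for large $n$, where
$$Q_n=(W_n^*)^{-1}(V_{1,n}^*+V_{2,n}^+)^{1/2}(V_{1,n}^*)^{-1/2}W_n^*H_n^{-1}\to Q:=W^{-1}(V_1+V_2)^{1/2}V_1^{-1/2}.$$
The matrix $V_1+V_2=W\Gamma W$ is positive semidefinite, so $QV_1Q^\top=\Gamma$. Slutsky's lemma completes the proof. ∎

## 4. Proof of Proposition 2

Below, $C$ denotes constants that depend only on $S_2,S_4,S_8$, and $\|\cdot\|_2$ is the $L^2(P)$ norm. We use the following bound, proved in Section 5.

**Lemma 3.** *Let $\xi_t=b^{-1/2}\sum_{s=1}^bw_sX_{t+s-1}$, with real weights $|w_s|\le1$. Then*
$$\|\langle\xi^p\rangle-E\xi_0^p\|_2\le C\sqrt{b/T}\qquad\text{for }p=2,4.$$

**Step 1: population moments.** We suppress the block index $t$. For any integers $j,k$,
$$E\,d_j\bar d_k=\frac1{2\pi b}\sum_hc_2(h)e^{-ih\omega_j}\sum_{s:\,1\le s,\,s+h\le b}e^{-is(\omega_j-\omega_k)}.$$
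Extending the inner sum to all $1\le s\le b$ changes it by at most $|h|$. Hence, uniformly in $j,k$,
$$E\,d_j\bar d_k=f(\omega_j)\,1\{j\equiv k \bmod b\}+O(1/b).\tag{3}$$
In particular, $EY_j=f(\omega_j)+O(1/b)$. The first formula also gives $EY_j\le S_2$.

Let $j,k\in\{1,\dots,B\}$ be distinct. Since the $d_j$ are centred,
$$\operatorname{Cov}(Y_j,Y_k)=\operatorname{cum}(\bar d_j,d_j,d_k,\bar d_k)+|E\,d_j\bar d_k|^2+|E\,d_j\bar d_{-k}|^2.$$
Neither $j-k$ nor $j+k$ is divisible by $b$, so the last two terms are $O(b^{-2})$ by (3). By multilinearity,
$$b\operatorname{cum}(\bar d_j,d_j,d_k,\bar d_k)=\frac1{(2\pi)^2}\sum_{h\in\mathbb Z^3}\rho_b(h)\,c_4(h)\,e^{-i(h_1\omega_j+(h_2-h_3)\omega_k)}.$$
Here $\rho_b(h)$ is the proportion of $s\in\{1,\dots,b\}$ for which all three $s+h_i$ lie in $\{1,\dots,b\}$. By dominated convergence, $\sum_h(1-\rho_b(h))|c_4(h)|\to0$. Thus
$$\max_{j\ne k}\big|b\operatorname{Cov}(Y_j,Y_k)-F(\omega_j,\omega_k)\big|\to0.\tag{4}$$

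**Step 2: sampling error.** The real and imaginary parts of the $d_j(t)$ are moving sums as in Lemma 3. So are the sum and the difference of any two of them, because $2/\sqrt{2\pi}<1$. Each $Y_j$ is a sum of two squares of such moving sums. By the identity
$$12x^2y^2=(x+y)^4+(x-y)^4-2x^4-2y^4,$$
each $Y_jY_k$ is a fixed linear combination of fourth powers of such moving sums. With $\varepsilon=\sqrt{b/T}$, Lemma 3 gives
$$\|\tilde f_j-EY_j\|_2\le C\varepsilon,\qquad\|\langle Y_jY_k\rangle-E(Y_jY_k)\|_2\le C\varepsilon .$$
For large $n$ we have $\varepsilon\le1$. Since $EY_j\le S_2$, Cauchy–Schwarz then gives $E|\tilde f_j\tilde f_k-EY_j\,EY_k|\le C\varepsilon$. Consequently
$$E|\hat c_{jk}-\operatorname{Cov}(Y_j,Y_k)|\le C\varepsilon .$$
Bound $\max_j|\tilde f_j-EY_j|$ by the sum over $j$, and use (3) and (4). The last two terms of $\Delta_n$ then have total expectation at most
$$Cb\varepsilon+o(1)=C\sqrt{b^3/T}+o(1),$$
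which tends to zero by (A4). The first term of $\Delta_n$ tends to zero in probability by (A3). ∎

## 5. Proof of Lemma 3

**Step 1: cumulants and moments.** Let $\kappa_p(h)$ be the joint cumulant of $p$ copies of $\xi_0$ and $p$ copies of $\xi_h$. Expand it by multilinearity, and fix one summation index in each of the two groups. There are $b^2$ ways to do this. As $h$ and the other indices vary, each argument of $c_{2p}$ occurs at most once. Therefore
$$\sum_h|\kappa_p(h)|\le b^{2-p}S_{2p},\qquad p=1,2,4.\tag{5}$$

Let $\mu_r=E\xi_0^r$. We have $\mu_2\le S_2$ and $\mu_4=\kappa_2(0)+3\mu_2^2\le C$, so also $|\mu_3|\le C$. The formula for the eighth cumulant in terms of moments has the form
$$\mu_8=\kappa_4(0)+28\mu_2\mu_6+56\mu_3\mu_5+\text{a fixed polynomial in }\mu_2,\mu_3,\mu_4 .$$
Hölder's inequality gives $\mu_8\le C(1+\mu_8^{3/4})$. Since $\mu_8$ is finite, it follows that $\mu_8\le C$.

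**Step 2: an identity.** Work with formal power series in $u,v$ modulo $u^5$ and $v^5$, so that only moments up to order eight occur. Define the Appell polynomials $A_p$ by $e^{ux}/Ee^{u\xi_0}=\sum_pA_p(x)u^p/p!$. Then $EA_p(\xi_t)=0$ for $p\ge1$, and
$$x^2-\mu_2=A_2(x),\qquad x^4-\mu_4=A_4(x)+6\mu_2A_2(x)+4\mu_3A_1(x).\tag{6}$$
For $1\le p,q\le4$, put $r_{pq}(h)=E[A_p(\xi_0)A_q(\xi_h)]$. By Step 1, $\|A_p(\xi_0)\|_2\le C$, and so $|r_{pq}(h)|\le C$. Stationarity gives
$$\|\langle A_p(\xi)\rangle\|_2^2\le T^{-1}\sum_h|r_{pp}(h)|.$$
In view of (6), it suffices to prove
$$\sum_h|r_{pp}(h)|\le Cb,\qquad p=1,2,4.\tag{7}$$

By definition,
$$\frac{Ee^{u\xi_0+v\xi_h}}{Ee^{u\xi_0}\,Ee^{v\xi_h}}=1+R,\qquad R=\sum_{p,q\ge1}r_{pq}(h)\frac{u^pv^q}{p!\,q!}.$$
The denominator contributes no mixed terms to the logarithm. So $\kappa_p(h)$ is the coefficient of $u^pv^p/(p!)^2$ in $R-R^2/2+R^3/3-R^4/4$. Suppressing $h$, we obtain
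$$r_{11}=\kappa_1,\qquad r_{22}=\kappa_2+2r_{11}^2,\tag{8}$$
$$\begin{aligned}r_{44}=\kappa_4&+r_{11}\big(16r_{33}-144r_{11}r_{22}-288r_{12}r_{21}+144r_{11}^3\big)\\&+16r_{13}r_{31}+24r_{12}r_{32}+24r_{21}r_{23}+18r_{22}^2 .\end{aligned}\tag{9}$$
Equations (5) and (8) prove (7) for $p=1,2$. They also show that the terms on the first line of the right side of (9) have absolute sum over $h$ at most $Cb$.

**Step 3: Cauchy–Schwarz.** Every factor on the second line of (9) has an index equal to 1 or 2. We show that each such factor has sum of squares at most $Cb$.

Let $p\in\{1,2\}$ and $q\le3$. For a finite $H$, put $\sigma=\sum_{|h|\le H}r_{qp}(h)^2$ and $Z=\sum_{|h|\le H}r_{qp}(h)A_p(\xi_h)$. The inequality $2|xy|\le x^2+y^2$ and the cases of (7) already proved give
$$EZ^2=\sum_{|h|,|h'|\le H}r_{qp}(h)\,r_{qp}(h')\,r_{pp}(h'-h)\le\sigma\sum_h|r_{pp}(h)|\le Cb\sigma .$$
Hence
$$\sigma=E[A_q(\xi_0)Z]\le C\sqrt{b\sigma},$$
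so $\sigma\le Cb$. Letting $H\to\infty$ gives $\sum_hr_{qp}(h)^2\le Cb$. The same bound holds for $r_{pq}(h)=r_{qp}(-h)$.

By Cauchy–Schwarz, each product on the second line of (9) has absolute sum at most $Cb$. This proves (7) for $p=4$, and with it the lemma. ∎

The proof of the theorem is now complete.

## 6. Why nondegeneracy must be assumed

This section is not used in the proof. Let the $X_t$ be independent symmetric signs, and take $\hat f=f=1/2\pi$. Let $\bar I$ be the average of $2\pi I_n(\lambda_j)$ over $j\in G(n)$. By Parseval's identity, $\bar I=1+O_P(1/n)$, and for odd $n$,
$$\bar I-1=\frac{1-n\bar X_n^2}{n-1},$$
where $\bar X_n$ is the sample mean.

**The conclusion can fail if $\Gamma_{ii}=0$.** Take $f_\theta=\theta/2\pi$ and $\Theta=[1/2,2]$. Then $\theta_0=\hat\theta_0=1$, $W=1$, $V_1=2$ and $V_2=-2$, so $\Gamma=0$. The estimator $\hat\theta_n$ is $\bar I$ truncated to $\Theta$. Thus $L_n\to0$ in probability, and (A1)–(A3) hold. Along odd $n$,
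$$P(L_n\le0)=P(n\bar X_n^2\ge1)\to P(\chi_1^2\ge1)<\tfrac13 .$$
On the other hand, $L_n^*$ is a nonnegative multiple of $\theta^*-1$, and $\theta^*$ is the mean of $U_1,\dots,U_{\lfloor n/2\rfloor}$ truncated to $\Theta$. So $P^*(L_n^*\le0)\ge\frac12-o_P(1)$, and the conclusion fails.

**The bootstrap can be undefined if $V_1$ is singular.** Take $f_\theta=(2+\theta^2)/2\pi$ and $\Theta=[-1,1]$. Then $\theta_0=\hat\theta_0=0$, $W=1/2$ and $g=\hat g=0$. Also $\hat\theta_n=0$ whenever $\bar I\le2$, so (A1)–(A3) hold. But $V_{1,n}^*=0$ for every $n$, so $(V_{1,n}^*)^{-1/2}$ never exists.

Both examples also satisfy the weighted cumulant condition of [8].

## References

1. F. Avram and M. S. Taqqu, Noncentral limit theorems and Appell polynomials. *Ann. Probab.* 15 (1987), 767–775.
2. S. Bera, D. J. Nordman and S. Bandyopadhyay, Frequency domain resampling for gridded spatial data. arXiv:2504.19337 (2025).
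3. D. R. Brillinger, *Time Series: Data Analysis and Theory*. Holden-Day, 1981.
4. R. Dahlhaus and D. Janas, A frequency domain bootstrap for ratio statistics in time series analysis. *Ann. Statist.* 24 (1996), 1934–1963.
5. J. Franke and W. Härdle, On bootstrapping kernel spectral estimates. *Ann. Statist.* 20 (1992), 121–145.
6. L. Giraitis and D. Surgailis, Multivariate Appell polynomials and the central limit theorem. In *Dependence in Probability and Statistics*, Birkhäuser, 1986, 21–71.
7. Y. M. Kim and D. J. Nordman, A frequency domain bootstrap for Whittle estimation under long-range dependence. *J. Multivariate Anal.* 115 (2013), 405–420.
8. J.-P. Kreiss and E. Paparoditis, Bootstrapping Whittle estimators. *Biometrika* 110 (2023), 499–518; arXiv:2107.11270.
9. M. Meyer and E. Paparoditis, A frequency domain bootstrap for general multivariate stationary processes. arXiv:2102.01943 (2021).
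10. M. Meyer, E. Paparoditis and J.-P. Kreiss, Extending the validity of frequency domain bootstrap methods to general stationary processes. *Ann. Statist.* 48 (2020), 2404–2427; preprint version arXiv:1806.06523.
11. D. Rademacher, J.-P. Kreiss and E. Paparoditis, Frequency domain bootstrap for functional time series. arXiv:2608.25765 (2026).
12. A. W. van der Vaart, *Asymptotic Statistics*. Cambridge University Press, 1998.
13. H. Yu, M. S. Kaiser and D. J. Nordman, A subsampling perspective for extending the validity of state-of-the-art bootstraps in the frequency domain. *Biometrika* 110 (2023), doi:10.1093/biomet/asad006.
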